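\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Err}{\mathcal E}

\title{The transient move-to-front search-cost for arbitrary popularities:\\ optimal error bounds and scaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We approximate the law of the move-to-front search-cost at time $t$ by an explicit formula, with no assumption on the number of objects, their popularities or their initial order. The probability that the cost exceeds $k$ is given by this formula up to an error $(\log r+O(1))/\sqrt{8\pi r}$, where $r=\min(t,k)$. The rate and the constant are optimal. This follows from a finer bound in terms of three parameters of the list, which is optimal in every regime where the fluctuations diverge and is attained by Zipf laws. For monotone or exchangeable initial orders we obtain an approximation in total variation, uniformly in time. We deduce a necessary and sufficient condition for the existence of a scaling limit, and we describe the transient behavior for Zipf laws of every exponent, for Poisson--Dirichlet popularities and for fluid lists of infinite length.
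\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 60F05, 68W40; secondary 68P10.\\
\emph{Key words.} Move-to-front rule, search-cost, LRU caching, characteristic time, rate of convergence.

\section{Introduction}

We study the cost of a search in the move-to-front (MtF) chain when the chain has not reached equilibrium. Objects $1,2,\ldots$ are kept in a list, and object $i$ is requested at the points of a Poisson process of rate $p_i$, where $\sum_ip_i=1$. Each request brings the object concerned to the first position. The search-cost $S(t)$ is the position at time $t$ of the object that will be requested next. Thus $\PP(S(t)>k)$ is also the fault probability at time $t$ of a least-recently-used (LRU) cache of size $k$.

Exact formulas for the law of $S(t)$ were given by Fill and Holst \cite{FH}. Stationary limits were studied by Fill \cite{Fill} and Jelenkovi\'c \cite{Jel}, among others. Barrera and Fontbona \cite[Theorems 3.2 and 3.3]{BF} found the limit in distribution of the transient cost for lists of $n\to\infty$ objects, under two hypotheses. First, the empirical measure of the rescaled rates converges, together with its mean, to a law $P$ with mean $\mu\in(0,\infty)$. Second, the initial order is exchangeable, decreasing or increasing. These three situations are called LLN-$P$-ex, LLN-$P^-$ and LLN-$P^+$. In their last section they point out that Zipf laws of exponent at least $1$, Poisson--Dirichlet popularities and the fluid limit of \cite{Jel} with unbounded support escape their method.

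Hattori and Hattori \cite{HH1,HH2} obtained the transient limit whenever the joint empirical measure of initial positions and rates converges and the limiting mean rate is finite. Hariya et al.\ \cite{Har} proved the underlying hydrodynamic limit under weaker conditions and for time-dependent rates. These are limit theorems on the scale of the length of the list, without error terms. Error terms have been considered in the stationary regime, where the corresponding formula is the characteristic time approximation of Fagin \cite{Fag} and Che, Tung and Wang \cite{Che}; see also \cite{FRR,Bre}. There, Jiang, Nain and Towsley \cite{JNT} proved the rate $O(\sqrt{\log k/k})$ under a regularity condition on the tail of the popularities.

In this article we remove all assumptions on the popularities and on the initial order, and we determine the optimal error. With each list we associate an explicit function $G_t$, the finite counterpart of the limits in \cite{BF,HH2}. We prove that
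\begin{equation}\label{head}
|\PP(S(t)>k)-G_t(k)|\le\frac{\log r+C}{\sqrt{8\pi r}},\qquad r=\min(t,k)\ge1,
\end{equation}
for every finite or infinite list, and that $8\pi$ cannot be replaced by a larger number. In particular the stationary rate of \cite{JNT} fails in the transient regime. It already fails for a Zipf list started in decreasing order, which is one of the examples of \cite{BF}.

Inequality \eqref{head} comes from a scale-invariant bound, which remains informative when the fault probability is very small. We use it to find the scaling limits of $S(t)$, for general scales of position and time, and to characterize when they exist. This covers the three families left open in \cite{BF}. In the three situations of \cite{BF} we also strengthen convergence in distribution to convergence in total variation, which is false for general initial orders.

The article is organized as follows. Section~\ref{s2} defines $G_t$ and represents the list by independent random variables. Section~\ref{s3} contains the main statements, their consequences and the examples. The main proofs are in Section~\ref{s4}, and Section~\ref{s5} discusses what remains open.

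We write $C$ for absolute constants, $\TV$ for the total variation distance (the supremum over events) and $\Longrightarrow$ for weak convergence. The notation $a\sim b$ means $a/b\to1$, and $x^+=\max(x,0)$.

\section{Preliminaries and notation}\label{s2}

A \emph{list} is a sequence $p=(p_i)_{i\ge1}$ of nonnegative numbers with sum $1$, object $i$ being at position $i$ at time $0$. This loses no generality: any initial order is obtained by relabeling, and a finite list can be completed by objects of popularity $0$. We set $\eta=\max_ip_i$ and
\[
m(u)=\sum_i(1-e^{-p_iu}),\qquad V(u)=\sum_ie^{-p_iu}(1-e^{-p_iu})=m(2u)-m(u).
\]
These are the mean and the variance of the number of distinct objects requested during a time $u$. Note that $V(u)\le m(u)\le u$. Fix $t\in(0,\infty)$ and put
\[
q_i=e^{-p_it},\qquad x_j=m(t)+q_1+\cdots+q_j=j+\sum_{i>j}(1-q_i)\quad(j\ge0).
\]

\begin{defi}
The function $G_t:[0,\infty)\to[0,1]$ is defined by
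\[
G_t(m(u))=m'(u)\quad(0\le u\le t),\qquad G_t(x_j)=\sum_{i>j}p_iq_i\quad(j\ge0),
\]
and by linear interpolation between $x_{j-1}$ and $x_j$. We denote by $\bar S(t)$ a random variable such that $\PP(\bar S(t)>x)=G_t(x)$.
\end{defi}

The density $g$ of $\bar S(t)$ is given by
\[
g(m(u))=\gamma(u):=-\frac{m''(u)}{m'(u)}\quad(0<u<t),\qquad g=p_j\ \text{ on }(x_{j-1},x_j).
\]
We have $\gamma\le\eta$, and $\gamma$ is nonincreasing by the Cauchy--Schwarz inequality. In the language of \cite{BF}, the two pieces are the equilibrium and out-of-equilibrium parts.

As in \cite{FH}, we look backwards from time $t$. If object $i$ has been requested, let its \emph{key} $K_i\le t$ be the time elapsed since its last request. Otherwise let $K_i=t+i-U_i$, where the $U_i$ are independent and uniform on $(0,1)$. The keys are independent and have continuous laws, and $\PP(K_i>u)=e^{-p_iu}$ for $u\le t$. Let $K_{(1)}<K_{(2)}<\cdots$ be their increasing rearrangement, and set
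\[
N(s)=\#\{j:K_j\le s\},\qquad N^{(i)}(s)=\#\{j\ne i:K_j\le s\},\qquad\Lambda(s)=\EE N(s).
\]

\begin{prop}\label{keys}
\emph{(a)} The position of object $i$ at time $t$ is $N(K_i)$. Hence
\[
\PP(S(t)>k)=\sum_ip_i\,\PP(K_i>K_{(k)}).
\]
\emph{(b)} $\Lambda$ is an increasing bijection of $[0,\infty)$, equal to $m$ on $[0,t]$, and $\Lambda(t+j)=x_j$. Moreover
\[
G_t(\Lambda(s))=\sum_ip_i\,\PP(K_i>s).
\]
\emph{(c)} $\Var N(s)\le V(s\wedge t)+\frac14$. The term $\frac14$ can be omitted if $s\le t$ or if $s-t$ is an integer.
\end{prop}

\begin{proof}
The requested objects come first, the most recent in front, and the others follow in their initial order. The next request is independent of the past. This gives (a). Part (b) is immediate for $s\le t$ and for $s=t+j$, and both $\Lambda(s)$ and $\sum_ip_i\PP(K_i>s)$ are affine between these points. For (c), the case $s\le t$ is clear. If $t+j-1\le s<t+j$, objects $i<j$ contribute nothing to the variance and an object $i>j$ contributes $q_i(1-q_i)$. Object $j$ contributes at most $\frac14$, and exactly $q_j(1-q_j)$ when $s=t+j-1$.
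\end{proof}

We use two known facts on a sum $W$ of independent Bernoulli variables with finite mean and variance $v>0$. The law of $W$ is log-concave, hence unimodal, and
\begin{equation}\label{atom}
\max_j\PP(W=j)\le v^{-1/2}.
\end{equation}
(Apply Fourier inversion and $|\EE e^{i\theta W}|\le e^{-2v\theta^2/\pi^2}$ for $|\theta|\le\pi$.) Next, Goldstein \cite{Gol} proved that for independent centered $X_i$ with total variance $v$, the $L^1$ distance between the distribution function of $v^{-1/2}\sum X_i$ and the standard normal one is at most $v^{-3/2}\sum\EE|X_i|^3$. For centered Bernoulli variables $\EE|X_i|^3\le\EE X_i^2$. Therefore $(W-\EE W)/\sqrt v$ is asymptotically normal as $v\to\infty$, and
\begin{equation}\label{gold}
\EE(W-\EE W)^+\le\sqrt{v/2\pi}+\tfrac12 .
\end{equation}
Infinite sums are covered by passing to the limit in $L^2$.

\section{Main statements, examples and consequences}\label{s3}

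For a list, a time $t>0$ and an integer $k\ge1$, we write
\[
\Err=\PP(S(t)>k)-G_t(k).
\]
The bound on $\Err$ involves the following quantities, none of which depends on the initial order:
\begin{equation}\label{param}
\tau=\sup\{u\le t:m(u)\le k\},\quad M=m(\tau),\quad\sigma^2=V(\tau),\quad\ell=\max\Bigl\{2,\log\frac M{1+\sigma}\Bigr\}.
\end{equation}
Thus $\tau$ is the smaller of $t$ and the characteristic time $m^{-1}(k)$. We always have $\sigma^2\le M\le k$ and $\tau\ge\max\{M,\min(t,k)\}$.

\begin{Th}\label{upper}
For every list, every $t>0$ and every integer $k\ge1$,
\begin{equation}\label{main}
|\Err|\le\frac1\tau\Bigl(\frac{\sigma\ell}{\sqrt{2\pi}}+4\sigma+54\ell\Bigr).
\end{equation}
Moreover, $|\Err|\le\eta\,(1+\sigma/\sqrt{2\pi})$.
\end{Th}

If $\sigma\to\infty$, then $\ell\to\infty$ and the first term in \eqref{main} dominates. It cannot be improved, whatever the relative sizes of $\sigma$, $M$ and $\tau$.

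\begin{Th}\label{lower}
\emph{(i)} Consider any sequence of lists, times and thresholds for which $\sigma\to\infty$. There is another such sequence, with asymptotically equivalent values of $\tau$, $M$ and $\sigma$, for which
\[
\Err\sim\frac{\sigma\ell}{\sqrt{2\pi}\,\tau}.
\]
\emph{(ii)} For all large $r$ there are a finite decreasing list with $\eta\le\log(r/\log r)/(2r)$, a time $t\ge r$ and an integer $k\ge r$ such that $\Err\sim\log r/\sqrt{8\pi r}$ as $r\to\infty$.
\end{Th}

The theorems of this section are proved in Section~\ref{s4}. We first deduce the exact order and constant of the worst-case error.

\begin{coro}\label{worst}
\emph{(i)} Inequality \eqref{head} holds. The supremum of $|\Err|$ over all lists and all $t,k\ge r$ is asymptotic to $\log r/\sqrt{8\pi r}$ as $r\to\infty$.

\emph{(ii)} The supremum of $|\Err|$ over all lists with $\max_ip_i\le\eta$, all $t>0$ and all $k\ge1$ is asymptotic to
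\[
\sqrt{\frac{\eta\log(1/\eta)}{4\pi}}\qquad\text{as }\eta\to0.
\]
\end{coro}

\begin{proof}
Let $\tau\ge1$. Since $\sigma^2\le M\le\tau$, we have $\ell\le2+\log\tau\le2\sqrt\tau$ and
\[
\sigma\ell\le\sigma\bigl(2+\tfrac12\log\tau\bigr)+\sigma\log(\sqrt\tau/\sigma)\le\sqrt\tau\bigl(3+\tfrac12\log\tau\bigr).
\]
So \eqref{main} gives
\begin{equation}\label{taubound}
|\Err|\le\frac{\log\tau+C}{\sqrt{8\pi\tau}} .
\end{equation}
Taking $C\ge2$, the right-hand side decreases in $\tau\ge1$. As $\tau\ge\min(t,k)$, this and Theorem~\ref{lower}(ii) prove (i).

For (ii), let $r=\log(1/\eta)/(2\eta)$. If $\tau\le r$, the second bound of Theorem~\ref{upper} gives $|\Err|\le\eta(1+\sqrt{r/2\pi})$. If $\tau>r$, then \eqref{taubound} gives $|\Err|\le(\log r+C)/\sqrt{8\pi r}$. Both bounds are asymptotic to the stated quantity. For small $\eta$ we have $r/\log r\le1/\eta$, so the list of Theorem~\ref{lower}(ii) has all its popularities at most $\eta$. It provides the lower bound.
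\end{proof}

For the initial orders of \cite{BF}, the approximation holds for all events at once. Call a list \emph{unimodal} if $\{i:p_i>\theta\}$ is an interval of integers for each $\theta>0$. Decreasing lists and finite increasing lists are unimodal.

\begin{Th}\label{tv}
\emph{(i)} For every unimodal list and every $t>0$,
\[
\TV\bigl(S(t),\lceil\bar S(t)\rceil\bigr)\le C\sqrt{\eta\log(2/\eta)}.
\]
\emph{(ii)} Suppose that $n$ objects with given popularities are initially in uniformly random order. Let $\bar S(t)$ now have density $g$ on $(0,m(t))$ and density $m'(t)/(n-m(t))$ on $(m(t),n)$. Then $\TV(S(t),\lceil\bar S(t)\rceil)\le9\sqrt\eta$ for every $t>0$.
\end{Th}

The order of magnitude in (i) is optimal, by the decreasing lists used for Corollary~\ref{worst}(ii). Remark~\ref{notv} shows that (i) fails for general lists.

We turn to scaling limits. Consider lists $p^{(n)}$, a scale of positions $a_n\to\infty$ and a scale of times $b_n>0$. Put $w_i=b_np_i^{(n)}$ and
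\[
\rho_n=\frac1{a_n}\sum_i(w_i\wedge1)\,\delta_{(i/a_n,\,w_i)},
\]
a finite measure on $[0,\infty]\times[0,\infty)$. We assume that
\begin{equation}\label{tight}
\text{the total masses of the $\rho_n$ are bounded, and}\quad\lim_{A\to\infty}\sup_n\rho_n(w>A)=0.
\end{equation}
This says that $(\rho_n)$ is relatively compact. It is automatic when $b_n=O(a_n)$, since $\sum_iw_i=b_n$. For a limit point $\rho$ and for $z\ge0$, $u>0$, define
\[
Y(z,u)=\int_{z'>z}(w\vee1)e^{-wu}\,\rho(dz',dw),\qquad X(z,u)=z+\int_0^uY(z,v)\,dv .
\]
We shall see that the relations
\begin{equation}\label{limit}
\bar G_t(X(0,u))=Y(0,u)\quad(0<u\le t),\qquad\bar G_t(X(z,t))=Y(z,t)\quad(z\ge0)
\end{equation}
define a continuous nonincreasing function $\bar G_t$ on $(0,\infty)$.

\begin{Th}\label{scaling}
Assume \eqref{tight}. The limit
\[
\lim_{n\to\infty}\frac{b_n}{a_n}\,\PP\bigl(S^{(n)}(b_nt)>a_nx\bigr)
\]
exists for all $t,x>0$ if and only if $\rho_n$ converges weakly to some $\rho$. It is then equal to $\bar G_t(x)$.
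\end{Th}

For lists of $n$ objects and $a_n=b_n=n$, the curves $X$ are the characteristic curves of \cite{HH2}, and \eqref{limit} is the formula found there. The new points are the general scales, the infinite lists and the necessity of the condition.

\begin{rem}\label{random}
Suppose that the lists are random and that $\rho_n$ converges in probability to a deterministic $\rho$. By passing to almost surely convergent subsequences, we get convergence in probability of the rescaled conditional probabilities given the list. When $b_n=O(a_n)$ these are bounded, so the conditioning can be removed.
\end{rem}

\begin{coro}\label{lln}
Assume LLN-$P$-ex, LLN-$P^-$ or LLN-$P^+$. For each $t>0$, the variable $S^{(n)}(n\mu t)/n$ has a limit in distribution $S_t$, and
\[
\TV\bigl(S^{(n)}(n\mu t),\lceil nS_t\rceil\bigr)\longrightarrow0 .
\]
\end{coro}

\begin{proof}
By \cite[Theorem 4.1]{BF}, the empirical measure of the $w_i=n\mu p_i^{(n)}$ converges to $P$ in probability. After conditioning and passing to subsequences, we may assume that it is deterministic and that the order is decreasing, increasing or uniformly random. These measures have the same mean as $P$, so they are uniformly integrable and $\max_ip_i^{(n)}\to0$.

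The empirical measure of the pairs $(i/n,w_i)$ converges. The limit is the antitone or monotone coupling of the uniform law and $P$, or (in probability) their product. Theorem~\ref{scaling} with $a_n=n$ and $b_n=n\mu$ shows that $S^{(n)}(n\mu t)/n$ converges in distribution to a variable $S_t$ with tail $\bar G_t/\mu$. This variable has no atoms, since $\bar G_t(0+)=\mu$.

By Theorem~\ref{tv}, $\bar S^{(n)}(n\mu t)/n$ has the same limit. Its distribution function is convex or concave on each of the two parts into which $m(n\mu t)/n$ divides $(0,1)$, and this point converges to $X(0,t)$. Hence $S_t$ has a density and the densities converge almost everywhere. Scheff\'e's lemma and Theorem~\ref{tv} complete the proof.
\end{proof}

\subsection{Examples and applications}

\noindent(1) \emph{Zipf laws.} Let $p_i\propto i^{-\alpha}$ for $1\le i\le n$, with any $\alpha>0$. Take $a_n=n$ and $b_n=1/p_n$, so that $w_i=(n/i)^\alpha$. Then
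\[
\PP(S(t/p_n)>nx)\sim np_n\,\bar G_t(x)\quad(0<x<1),\qquad Y(z,u)=\int_z^1\zeta^{-\alpha}e^{-u\zeta^{-\alpha}}d\zeta\quad(0\le z\le1).
\]
For the increasing initial order, replace $\zeta^{-\alpha}$ by $(1-\zeta)^{-\alpha}$. The factor $np_n$ tends to $1-\alpha$ if $\alpha<1$, the case treated in \cite{BF}. It is asymptotic to $1/\log n$ if $\alpha=1$, and it is of order $n^{1-\alpha}$ if $\alpha>1$.

\medskip\noindent(2) \emph{Infinite power laws.} Let $(p_i)$ be decreasing and regularly varying with index $-\alpha<-1$. Take $a_n=n$ and $b_n=1/p_n$. By Karamata's theorem, $\rho$ is the image of $(\zeta^{-\alpha}\wedge1)\,d\zeta$ on $(0,\infty)$ under $\zeta\mapsto(\zeta,\zeta^{-\alpha})$. In particular $X(0,u)=\Gamma(1-1/\alpha)u^{1/\alpha}$. With $t_*=\Gamma(1-1/\alpha)^{-\alpha}$ we obtain
\[
\lim_{n\to\infty}\frac{\PP(S(t/p_n)>n)}{np_n}=
\begin{cases}
\Gamma(1-1/\alpha)^\alpha/\alpha,&t\ge t_*,\\[3pt]
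\int_z^\infty\zeta^{-\alpha}e^{-t\zeta^{-\alpha}}d\zeta,&t<t_*,
\end{cases}
\]
where $z$ solves $z+\int_z^\infty(1-e^{-t\zeta^{-\alpha}})\,d\zeta=1$. The first value is the stationary asymptotics of Jelenkovi\'c \cite{Jel}, which is therefore reached at the finite rescaled time $t_*$. Ranked Poisson--Dirichlet $\mathrm{PD}(\beta,\theta)$ popularities with $0<\beta<1$ satisfy $i^{1/\beta}p_i\to Z\in(0,\infty)$ almost surely \cite{PY}. The formula thus applies to them, conditionally on the list, with $\alpha=1/\beta$.

\medskip\noindent(3) \emph{Fluid lists.} Let $f$ be any probability density on $(0,\infty)$, and let $p_i^{(n)}=\int_{(i-1)/n}^{i/n}f$. Take $a_n=b_n=n$. The step functions with values $np_i^{(n)}$ converge to $f$ in $L^1$. Hence $\PP(S^{(n)}(nt)>nx)\to\bar G_t(x)$, with
\[
Y(z,u)=\int_z^\infty f(\zeta)e^{-uf(\zeta)}d\zeta .
\]
No compact support, continuity or monotonicity is needed.

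\medskip\noindent(4) \emph{Dirichlet partitions.} Let $(p_1,\ldots,p_n)$ be symmetric Dirichlet with parameter $\theta/n$, which is Kingman's approximation of $\mathrm{PD}(0,\theta)$. Suppose first that $\theta=\theta_n\to\infty$ with $\theta_n=o(n)$, and take $a_n=b_n=\theta_n$. Write the $p_i$ as normalized independent Gamma variables. Chebyshev's inequality then shows that $\rho_n$ converges in probability to $\delta_\infty\otimes(w\wedge1)w^{-1}e^{-w}dw$. So $Y(z,u)=1/(1+u)$ and
\[
\PP\bigl(S^{(n)}(\theta_nt)>\theta_nx\bigr)\longrightarrow\max\Bigl\{e^{-x},\frac1{1+t}\Bigr\}.
\]
When $\theta$ and $t$ are fixed, no approximation theorem is needed. The requested objects lie in the first $N(t)$ positions, and the others have moved by at most $N(t)$, where $\EE N(t)\le t$. The label of the next requested object is uniform and independent of its popularity, whose law tends to $\mathrm{Beta}(1,\theta)$. So $S^{(n)}(t)/n$ converges to a mixture of $\delta_0$ and the uniform law on $(0,1)$, the latter having weight $\theta\int_0^1e^{-tv}(1-v)^{\theta-1}dv$.

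\medskip
Example (1) also shows that the logarithm in Theorem~\ref{upper} occurs for natural lists.

\begin{prop}\label{zipf}
Fix $\alpha,c>0$. Let $p_i\propto i^{-\alpha}$ for $1\le i\le n$, $t=c/p_n$ and $k=\lceil m(t)\rceil$. As $n\to\infty$,
\[
\Err\sim-\frac{\sigma\ell}{\sqrt{2\pi}\,\tau}\sim-\frac{\sigma\log n}{\sqrt{8\pi}\,t}.
\]
For $\alpha<1$, this is of exact order $\log n/\sqrt n$.
\end{prop}

\section{Comparison with independent keys and proofs of the theorems}\label{s4}

We compare the first $k$ objects of the list with the objects whose keys lie below a deterministic level. A comparison of this kind underlies the hydrodynamic limit in \cite{HH1,Har}. The additional observation here is that, for the right level, the two set differences have the same expected size. The error is then a difference of two nonnegative terms, and it suffices to bound the larger one.

Fix a list, $t$ and $k$, and let $s=\Lambda^{-1}(k)$, so that $\tau=s\wedge t$. Define
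\[
d_i^+=\PP(K_{(k)}<K_i\le s),\qquad d_i^-=\PP(s<K_i\le K_{(k)}).
\]

\begin{lem}\label{swap}
We have $\Err=\sum_ip_id_i^+-\sum_ip_id_i^-$, and
\[
\sum_id_i^+=\sum_id_i^-=:\Delta\le\frac\sigma{\sqrt{2\pi}}+1 .
\]
\end{lem}

\begin{proof}
The first identity follows from Proposition~\ref{keys}(a) and (b). Counting keys gives $\sum d_i^+=\EE(N(s)-k)^+$ and $\sum d_i^-=\EE(k-N(s))^+$. These are equal because $\EE N(s)=k$. The bound follows from \eqref{gold} and Proposition~\ref{keys}(c).
\end{proof}

It remains to show that the objects counted by $d_i^\pm$ rarely have popularity above $\ell/\tau$. The difficulty is that $N(u)$ may have a mean very close to $k$ long before time $\tau$. The next lemma handles this uniformly. For $0<v<1$, set
\[
y_i=p_i\tau,\qquad\pi_i(v)=\PP(N^{(i)}(v\tau)\ge k),\qquad D(v)=\sum_je^{-vy_j}(1-e^{-y_j}).
\]
Note that $\sigma^2\le D(v)\le M$.

\begin{lem}\label{chernoff}
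For $0<v<1$, every integer $j\ge0$ and every object $i$,
\[
\PP(N(v\tau)\ge k+j)\le v^je^{-(1-v)^2D(v)/4},\qquad
\pi_i(v)\le e^{1/4}\,v^{1-e^{-y_i}}e^{-(1-v)^2D(v)/4}.
\]
\end{lem}

\begin{proof}
With $\xi=e^{-y_i}$ we have
\[
\EE\,v^{-\mathbf 1\{K_i\le v\tau\}}=v^{-(1-\xi)}f_i,\qquad f_i:=v^{-\xi}\bigl(1-(1-v)\xi^v\bigr).
\]
We claim that
\begin{equation}\label{factor}
f_i\le\exp\bigl\{-\tfrac14(1-v)^2\xi^v(1-\xi)\bigr\}.
\end{equation}
For $x,c\in(0,1]$, squaring the inequality $x^{(1-c)/2}\le c+(1-c)\sqrt x$ gives the familiar refinement of Young's inequality
\[
x^{1-c}\le c+(1-c)x-c(1-c)(1-\sqrt x)^2 .
\]
Also $1-\sqrt x\ge(1-x)/2$. With $\omega=v+\xi-v\xi\le1$, it follows that
\[
v^{1-\xi}\le\omega-\tfrac14\xi(1-\xi)(1-v)^2,\qquad\xi^{1-v}\le\omega-\tfrac14v(1-v)(1-\xi)^2 .
\]
Therefore
\begin{align*}
f_i&=\frac{v^{1-\xi}}\omega\Bigl(1-\frac{1-v}v\,\xi^v(\omega-\xi^{1-v})\Bigr)\\
&\le\Bigl(1-\tfrac14(1-v)^2\xi(1-\xi)\Bigr)\Bigl(1-\tfrac14(1-v)^2\xi^v(1-\xi)^2\Bigr).
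\end{align*}
Since $\xi+\xi^v(1-\xi)\ge\xi^v$, this proves \eqref{factor}.

By Markov's inequality and independence,
\[
\PP(N(v\tau)\ge k+j)\le v^{k+j-M}\prod_hf_h,\qquad\pi_i(v)\le v^{k-M+1-e^{-y_i}}\prod_{h\ne i}f_h .
\]
Now use $k\ge M$, inequality \eqref{factor}, and the fact that each term of $D(v)$ is at most $1$.
\end{proof}

Let $\mathcal H=\{i:y_i>\ell\}$ and $\kappa=(1-e^{-2})^{-1}$. Since $\ell\ge2$, we have
\begin{equation}\label{heavy}
|\mathcal H|e^{-\ell}\le\kappa Me^{-\ell}\le\kappa(1+\sigma),\qquad\sum_{i\in\mathcal H}y_ie^{-vy_i}\le-\kappa D'(v).
\end{equation}

\begin{lem}\label{popular}
$R:=\sum_{i\in\mathcal H}(y_i-\ell)\,\PP(K_{(k)}<K_i\le\tau)\le3(1+\sigma)+51\ell$.
\end{lem}

\begin{proof}
Conditioning on $K_i$ gives
\begin{equation}\label{cond}
\PP(K_{(k)}<K_i\le v\tau)=\int_0^v\pi_i(z)\,y_ie^{-zy_i}\,dz\qquad(0<v\le1).
\end{equation}
For $y>\ell$ we have
\begin{equation}\label{split}
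(y-\ell)v\le(yv-\ell)^++\ell(1-v).
\end{equation}
If in addition $v\le\frac12$, then
\begin{equation}\label{split2}
(y-\ell)v^{1-e^{-y}}\le2\bigl[(yv-\ell)^++\ell(1-v)\bigr].
\end{equation}
To see this, note that $y^{e^{-y}}\le e^{1/e}\le2$. If $yv\ge1$, then $v^{-e^{-y}}\le2$ and \eqref{split} applies. If $yv<1$, the left-hand side is at most $(yv)^{1-e^{-y}}y^{e^{-y}}\le2\le2\ell(1-v)$.

By Lemma~\ref{chernoff}, \eqref{split} and \eqref{split2}, for $i\in\mathcal H$,
\[
(y_i-\ell)\pi_i(v)\le2e^{1/4}(y_iv-\ell)^++
\begin{cases}
2e^{1/4}\ell\,e^{-D(v)/16},&v\le\frac12,\\[2pt]
2\ell(1-v)\pi_i(v),&v>\frac12 .
\end{cases}
\]
We multiply by $y_ie^{-vy_i}$, integrate over $v$ and sum over $\mathcal H$. Observe that $2e^{1/4}\kappa<3$ and $\int_0^\infty(yv-\ell)^+ye^{-vy}dv=e^{-\ell}$. By \eqref{heavy}, the first term contributes at most $3(1+\sigma)$. The second term on $(0,\frac12]$ contributes at most
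\[
3\ell\int_0^{1/2}-D'(v)\,e^{-D(v)/16}\,dv\le48\ell .
\]

For the range $v>\frac12$, let $\psi(v)=\EE(N(v\tau)-k)^+$. Summing \eqref{cond} over all objects gives $\psi'(v)=\sum_i\pi_i(v)y_ie^{-vy_i}$. The remaining contribution is thus at most
\[
2\ell\int_{1/2}^1(1-v)\psi'(v)\,dv\le2\ell\int_{1/2}^1\psi(v)\,dv .
\]
On one hand, $\psi(v)\le\EE(N(\tau)-M)^+\le\sigma/2$. On the other hand, summing the first bound of Lemma~\ref{chernoff} over $j\ge1$ gives $\psi(v)\le(1-v)^{-1}e^{-(1-v)^2\sigma^2/4}$. We use the former when $1-v\le1/\sigma$ and the latter otherwise, and obtain
\[
\int_{1/2}^1\psi(v)\,dv\le\frac12+\int_1^\infty e^{-x^2/4}\frac{dx}x\le\frac32 .
\]
The three contributions add up to the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
By Lemma~\ref{swap}, $|\Err|\le\max_\pm\sum_ip_id_i^\pm\le\eta\Delta$, which is the second assertion. For the first, $\tau\le s$ gives
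\[
d_i^-\le e^{-y_i},\qquad d_i^+\le e^{-y_i}+\PP(K_{(k)}<K_i\le\tau).
\]
Writing $y_i\le\ell+(y_i-\ell)^+$, we get for either sign
\[
\tau\sum_ip_id_i^\pm\le\ell\Delta+\sum_{i\in\mathcal H}(y_i-\ell)e^{-y_i}+R .
\]
The middle sum is at most $|\mathcal H|e^{-\ell-1}\le1+\sigma$. By Lemmas~\ref{swap} and~\ref{popular}, the total is at most $\sigma\ell/\sqrt{2\pi}+4\sigma+4+52\ell$. Finally, $4\le2\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
(i) Let $p^0$ be one of the given lists, with parameters $\tau_0,M_0,\sigma_0$. Set
\[
n_0=\Bigl\lfloor\frac{M_0}{\log^2M_0}\Bigr\rfloor,\qquad L=\log\frac{n_0}{\sigma_0\log\sigma_0},\qquad k=n_0+\lceil M_0\rceil .
\]
Since $\sigma_0^2\le M_0$, we have $L\sim\log(M_0/\sigma_0)$. Form a new list from $n_0$ objects of weight $L/\tau_0$, then $k$ objects of weight $0$, then the objects of $p^0$. The total weight is $Z=1+n_0L/\tau_0$, which tends to $1$ because $M_0\le\tau_0$. Divide the weights by $Z$ and take $t=Z\tau_0$. Then $p_it=L$ in the first block, and the old objects keep their values $p_i^0\tau_0$.

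For the new list, $m(t)\le x_{n_0}=n_0+M_0\le k$. Hence $s\ge t+n_0$ and $\tau=t\sim\tau_0$. Also $M\sim M_0$ and $\sigma^2=\sigma_0^2+O(\sigma_0\log\sigma_0)$, so $\ell\sim L$.

Since $K_{(k)}\le t+k$, every object with key in $(s,K_{(k)}]$ belongs to the second block. Thus $\sum p_id_i^-=0$. Let $W$ be the number of old objects that have been requested, and $H$ the number of objects of the first block that have not. The latter have keys at most $s$ and occupy the $H$ consecutive positions ending at $n_0+W$. Therefore
\begin{equation}\label{lb}
\sum_ip_id_i^+\ge\frac Lt\,\EE\min\bigl\{H,(W-\lceil M_0\rceil)^+\bigr\}.
\end{equation}
The variable $H$ is binomial with mean $\sigma_0\log\sigma_0$, so $H/\sigma_0\to\infty$ in probability. The variable $(W-M_0)/\sigma_0$ is asymptotically standard normal. By Fatou's lemma, the expectation in \eqref{lb} is at least $(1-o(1))\sigma_0/\sqrt{2\pi}$. Theorem~\ref{upper} gives the matching upper bound.

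(ii) Take $p^0$ uniform on $\lceil r^2\rceil$ objects and $\tau_0=r$, and omit the second block. The new list is decreasing. We have $r-\frac12\le M_0\le r$ and $\sigma_0^2\sim r$. Hence $t,k\ge r$ and
\[
L=\tfrac12\log r-3\log\log r+O(1),
\]
which gives the bound on $\eta=L/t$. Inequality \eqref{lb} still holds. Objects with keys above $s$ are old objects, so $\sum p_id_i^-\le\Delta/r^2$, which is negligible. Thus $\Err\sim\sigma_0L/(\sqrt{2\pi}\,r)\sim\log r/\sqrt{8\pi r}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{zipf}]
Here $\tau=t$ and $y_i=c(n/i)^\alpha$. Both $M$ and $\sigma^2$ are of order $n$, so $\ell\sim\frac12\log n$. We first show that $\sum y_id_i^+=O(\sqrt n)$.

By \eqref{cond} and Lemma~\ref{chernoff}, the keys $K_i\le t$ contribute at most
\[
2\int_0^1\sum_iy_i^2e^{-vy_i}e^{-(1-v)^2\sigma^2/4}\,dv\le2te^{-\sigma^2/16}+\frac{Cn}\sigma=O(\sqrt n).
\]
Here we split the integral at $v=\frac12$ and used that $t=\sum y_i$ grows polynomially in $n$. The probabilities $\PP(t<K_i\le s)$ are at most $e^{-y_i}$, and their sum is $k-m(t)<1$. Distinguishing $y_i\le\log n$ from $y_i>\log n$, we see that these keys contribute at most $2\log n$.

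Now fix $\varepsilon\in(0,\frac12)$, and set $L=(\frac12-\varepsilon)\log n$ and $H=\#\{i:y_i>L,\ K_i>s\}$. The objects with keys above $s$ appear in decreasing order of popularity. Hence
\[
\sum_iy_id_i^-\ge L\,\EE\min\{H,(k-N(s))^+\}.
\]
The variable $H$ is a sum of independent Bernoulli variables, and for large $n$
\[
\EE H\ge e^{-L-1}\#\{i:L<y_i\le L+1\}-1\ge n^{(1+\varepsilon)/2}.
\]
So $H/\sigma\to\infty$ in probability. Since $\EE(N(s)-N(t))<1$, the variable $(k-N(s))/\sigma$ is asymptotically standard normal. Fatou's lemma and Lemma~\ref{swap} give $-t\Err\ge(1-o(1))L\sigma/\sqrt{2\pi}$. Let $\varepsilon\to0$, and use Theorem~\ref{upper} for the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tv}]
Let $J_k$ be the object at position $k$ at time $t$. Then $\PP(S(t)=k)=h_{\mathbf e}(k)+h_{\mathbf o}(k)$, where
\[
h_{\mathbf e}(k)=\EE[p_{J_k};K_{(k)}\le t],\qquad h_{\mathbf o}(k)=\EE[p_{J_k};K_{(k)}>t].
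\]
Let $\bar h_{\mathbf e}(k)$ and $\bar h_{\mathbf o}(k)$ be the masses that the law of $\bar S(t)$ gives to the parts of $(k-1,k]$ below and above $m(t)$. We write $\|\cdot\|$ for the $\ell^1$ norm.

\emph{The equilibrium part.} We show that, for any initial order,
\begin{equation}\label{eqpart}
\|h_{\mathbf e}-\bar h_{\mathbf e}\|\le(2+4\pi)\sqrt\eta .
\end{equation}
Put $h(k)=\EE[\gamma(K_{(k)});K_{(k)}\le t]$ and $u_\theta=\sup\{u\le t:\gamma(u)>\theta\}$, with $\sup\emptyset=0$. As $\gamma$ is nonincreasing,
\[
h(k)=\int_0^\eta\PP(N(u_\theta)\ge k)\,d\theta,\qquad\bar h_{\mathbf e}(k)=\int_0^\eta\bigl|(k-1,k]\cap(0,m(u_\theta))\bigr|\,d\theta .
\]
The probability density $g$ exceeds $\theta$ on $(0,m(u_\theta))$, so $V(u_\theta)\le m(u_\theta)\le1/\theta$. Hence
\[
\|h-\bar h_{\mathbf e}\|\le\int_0^\eta\EE|N(u_\theta)-m(u_\theta)|\,d\theta\le2\sqrt\eta .
\]

Next, $\sum_i(p_i-\gamma(u))p_ie^{-p_iu}=0$. Conditioning on $K_i$, we may therefore write
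\[
h_{\mathbf e}(k)-h(k)=\int_0^t\sum_i(p_i-\gamma(u))p_ie^{-p_iu}\bigl[\PP(N^{(i)}(u)=k-1)-\PP(N(u)=k-1)\bigr]du .
\]
By unimodality and \eqref{atom}, the $\ell^1$ norm of the bracket is
\[
2(1-e^{-p_iu})\max_j\PP(N^{(i)}(u)=j)\le2\max_j\PP(N(u)=j)\le2V(u)^{-1/2}.
\]
Moreover $\sum_i|p_i-\gamma(u)|p_ie^{-p_iu}\le2|m''(u)|$. Since $(1-e^{-pu})/p$ decreases in $p$ and $m'(u)\ge e^{-\eta u}$,
\[
V(u)\ge\frac{m'(u)(1-e^{-\eta u})}\eta\ge\frac{m'(u)(1-m'(u))}\eta .
\]
The change of variable $z=m'(u)$ now gives
\[
\|h_{\mathbf e}-h\|\le4\sqrt\eta\int_0^1\frac{dz}{\sqrt{z(1-z)}}=4\pi\sqrt\eta,
\]
and \eqref{eqpart} follows.

\emph{The unimodal case.} For $0<\theta<\eta$, write $\{i:p_i>\theta\}=\{j+1,\ldots,j'\}$. The unrequested objects of this set fill the positions in $(N(t+j),N(t+j')]$. The set $\{x>m(t):g(x)>\theta\}$ is $(x_j,x_{j'}]$, up to a null set. By Proposition~\ref{keys}, the expected length of the symmetric difference of these two intervals is at most $2\sqrt t$. It is also at most the sum of their expected lengths, which is $2\sum_{p_i>\theta}q_i$. Thus
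\[
\|h_{\mathbf o}-\bar h_{\mathbf o}\|\le2\int_0^\eta\min\Bigl\{\sqrt t,\sum_{p_i>\theta}q_i\Bigr\}\,d\theta .
\]
This is at most $2\eta\sqrt t$. For $t>1$, splitting the integral at $\theta_0=(\log t)/t$ also bounds it by
\[
2\theta_0\sqrt t+2\sum_i(p_i-\theta_0)^+q_i\le\frac{2\log t}{\sqrt t}+\frac2t .
\]
We may assume $\eta\le\frac14$. Using the first bound for $t\le\log(2/\eta)/\eta$ and the second for larger $t$, we obtain (i).

\emph{The random order.} Write $N=N(t)$ and $m=m(t)$, and let $\Pi$ be the total popularity of the unrequested objects. Given the requests, these objects are in uniformly random order. For $a<n$, let $U_a$ be the uniform density on $(a,n)$, and let $U_n=0$. Then
\[
\|h_{\mathbf o}-\bar h_{\mathbf o}\|\le\EE\|\Pi U_N-m'(t)U_m\|_{L^1}\le\EE|\Pi-m'(t)|+\frac{2m'(t)\,\EE|N-m|}{n-m}.
\]
We have $\EE\Pi=m'(t)$, $\Var\Pi\le\sum p_i^2\le\eta$ and $\Var N\le n-m$. Also
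\[
m'(t)\le\min\{1,\eta(n-m)\}\le\sqrt{\eta(n-m)}.
\]
So $\|h_{\mathbf o}-\bar h_{\mathbf o}\|\le3\sqrt\eta$. With \eqref{eqpart} and $(5+4\pi)/2<9$, this gives (ii).
\end{proof}

\begin{rem}\label{notv}
Take $n=2b^4$ objects, in blocks of length $b$ whose popularities are alternately $2/n$ and $0$, and let $t=n$. Then $\bar h_{\mathbf o}$ has mass $e^{-2}$. It is carried by intervals of length $be^{-2}+O(1)$ separated by gaps of length $b+O(1)$, so for large $b$ it is disjoint from its translate by $\lfloor b/2\rfloor$.

In contrast, the position of an unrequested object $i\le(1-\varepsilon)n$ is a shifted Bernoulli sum with variance of order $n$. By unimodality and \eqref{atom}, the same translation changes its law by $O(b/\sqrt n)$, and so changes $h_{\mathbf o}$ by $o(1)$. It follows that $\|h_{\mathbf o}-\bar h_{\mathbf o}\|\ge e^{-2}-o(1)$. By \eqref{eqpart}, $\TV(S(t),\lceil\bar S(t)\rceil)\ge e^{-2}/2-o(1)$, although $\eta\to0$.
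\end{rem}

\begin{proof}[Proof of Theorem~\ref{scaling}]
Suppose that $\rho_n\Longrightarrow\rho$. On $[0,\infty)$, the first marginal of $\rho$ is dominated by Lebesgue measure. For $u>0$, the functions $(w\vee1)e^{-wu}$ and $(w\vee1)(1-e^{-wu})/w$ are bounded and continuous on $[0,\infty)$. Hence $X$ and $Y$ are continuous and, with $j=\lfloor a_nz\rfloor$,
\begin{equation}\label{conv}
\frac1{a_n}\Bigl(j+\sum_{i>j}(1-e^{-w_iu})\Bigr)\to X(z,u),\qquad\frac1{a_n}\sum_{i>j}w_ie^{-w_iu}\to Y(z,u).
\end{equation}
For $z<z'$ and $A\ge1$, this gives
\[
X(z',t)-X(z,t)=\lim_n\frac1{a_n}\sum_{a_nz<i\le a_nz'}e^{-w_it}\ge e^{-At}\bigl(z'-z-\sup_n\rho_n(w>A)\bigr),
\]
which is positive for large $A$. Also $X(z,t)\ge z$ and $X(0,0+)=0$. The function $X(0,\cdot)$ is strictly increasing unless $\rho=0$, in which case $\bar G_t=0$. So \eqref{limit} defines a continuous nonincreasing function on $(0,\infty)$.

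By \eqref{conv}, each point of the graph of $\bar G_t$ is a limit of points of the graphs of the nonincreasing functions $x\mapsto(b_n/a_n)G^{(n)}_{b_nt}(a_nx)$. These functions therefore converge to $\bar G_t$ locally uniformly on $(0,\infty)$.

Fix $x>0$, let $k=\lfloor a_nx\rfloor$, and choose $u\in(0,t]$ with $X(0,u)<x$. For large $n$ we have $m(b_nu)<k$, so $\tau\ge b_nu$. Since $\sigma^2\le M\le k$, Theorem~\ref{upper} gives
\[
\frac{b_n}{a_n}|\Err|=O\Bigl(\frac{\log a_n}{\sqrt{a_n}}\Bigr)\longrightarrow0 .
\]
This proves that the limit exists and equals $\bar G_t(x)$.

Conversely, suppose that the limit exists for all $t,x>0$. Let $\rho$ and $\tilde\rho$ be limit points of $(\rho_n)$. By the first part, they define the same functions $\bar G_t$. Fix $z>0$. By \eqref{limit}, both $X(z,\cdot)$ and $\tilde X(z,\cdot)$ solve
\[
\chi'(u)=\bar G_u(\chi(u)),\qquad\chi(0+)=z .
\]
As $\bar G_u$ is nonincreasing, $(X(z,u)-\tilde X(z,u))^2$ is nonincreasing in $u$, and so it vanishes. Thus $Y(z,\cdot)=\tilde Y(z,\cdot)$. By uniqueness of Laplace transforms, $\rho((z,\infty]\times\cdot)=\tilde\rho((z,\infty]\times\cdot)$ for all $z>0$. Neither measure charges $\{z=0\}$, so $\rho=\tilde\rho$. Being relatively compact, $(\rho_n)$ converges.
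\end{proof}

\section{Concluding remarks}\label{s5}

The formula $G_t$ is accurate for every list as soon as the number of requests and the position considered are both large. No law of large numbers for the popularities is needed for this. Such a law is needed only if one asks for a limit, and Theorem~\ref{scaling} says exactly which one.

The lists that attain our bounds have a block of unrequested objects, of popularity about $\ell/t$, next to position $k$. This is a transient effect. We make no claim that \eqref{main} is optimal when $k$ is well below $m(t)$, where the initial order plays almost no role. We have also not determined the second-order term in Corollary~\ref{worst}(i): the upper and lower bounds differ by $O(\log\log r/\sqrt r)$.

Our results use the Poisson clock of \cite{FH,BF}. After a fixed number of requests the keys are dependent, and the optimal constant may be different. On the other hand, the two identities of Lemma~\ref{swap} hold for any rule that sorts objects by keys with continuous laws, provided the next request is independent of the keys. They may therefore be useful for other caching rules, once a substitute for Lemma~\ref{chernoff} is available.

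\end{document}
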